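\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Int}{\operatorname{Int}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title[Singular fibrations of spheres over spheres]{Neuwirth--Stallings pairs and the dimensions of singular fibrations of spheres over spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

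\begin{document}

\begin{abstract}
We compute the least number of critical points of a smooth map $S^m\to S^n$, $m>n$, for every even $n$. Apart from the three Hopf fibrations, it is one if $m\geq 3n$, or if $n\in\{2,4,8\}$ and $m\geq 3n-2$, and it is infinite otherwise. For odd $n\geq3$, we show that it is finite if $m>4n-4$, and infinite if $m<4n-4$ apart from the three suspended Hopf maps. The maps are assembled from bundles defined by families of embeddings. The obstructions come from a trace formula and from the Hopf invariant, and they apply to arbitrary isolated critical points.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

In the last chapter of \cite{Mi}, Milnor attached a fiber bundle to each real polynomial germ $(\R^m,0)\to(\R^n,0)$ with an isolated critical point, and asked in which dimensions non-trivial germs of this kind exist. The structure that he found can be described as follows.

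\begin{definition}[Looijenga \cite{Lo}]\label{def:NS}
Let $E\to S^{n-1}$ be a smooth bundle with compact fiber $P$, together with a trivialization $\partial E=\partial P\times S^{n-1}$. If $E\cup(\partial P\times D^n)$ is diffeomorphic to $S^{m-1}$, then $(S^{m-1},\partial P\times\{0\})$ is a \emph{Neuwirth--Stallings pair}, and we say that $E$ \emph{arises from an NS-pair}.
\end{definition}

Given the Poincar\'e Conjecture, the work of Church and Lamotke \cite{CL} answers Milnor's question except for $(m,n)=(6,3)$. That case was settled by Ara\'ujo dos Santos, Hohlenwerger, Saeki and Souza \cite{AHSS}, who developed a construction of Funar \cite{Fu1}. Their idea is to let a collection of balls move in a fixed manifold, with parameter in $S^{n-1}$. The complements form a bundle which is trivial on the boundary, and a unimodularity condition on linking numbers decides whether it arises from an NS-pair.

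Milnor's question has a global counterpart. Let $\varphi(M,N)\in\{0,1,\dots,\infty\}$ be the least number of critical points of a smooth map $M\to N$. Andrica and Funar initiated its computation for spheres, and obtained the following partial result.

\begin{theorem}[\cite{AF}]\label{thm:AF}
Let $m>n\geq2$.

\noindent{\rm(a)} $\varphi(S^m,S^n)=0$ if and only if $(m,n)$ is $(3,2)$, $(7,4)$ or $(15,8)$.

\noindent{\rm(b)} $\varphi(S^m,S^n)=2$ if $(m,n)$ is $(4,3)$, $(8,5)$ or $(16,9)$.

\noindent{\rm(c)} $\varphi(S^m,S^n)=\infty$ for all other pairs with $m\leq 2n-2$.
\end{theorem}

Beyond this range, Matsumoto's torus fibrations \cite{Ma} give $\varphi(S^4,S^2)=1$; see \cite{Fu3}. Funar and Pintea \cite{FP} used the NS-pairs of \cite{AHSS} to construct closed manifolds $M^m$ with $0<\varphi(M,S^n)<\infty$ for $m\geq\max(2n,6)$. They also showed that no map $S^6\to S^3$ has finitely many critical points, all of them cone-like. Funar \cite{Fu2} studied cone-like critical points for $m\leq 2n-1$. These works leave the following question open.

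\begin{problem}\label{problem}
For which $m>n\geq 2$ is $\varphi(S^m,S^n)$ finite, and what is its value?
\end{problem}

Our answer depends on the parity of $n$.

\begin{theorem}\label{thm:main}
Let $m>n\geq2$, and suppose that $(m,n)$ is not one of the six pairs in Theorem~{\rm\ref{thm:AF}\,(a), (b)}.

\noindent{\rm(a)} For $n\in\{2,4,8\}$, we have $\varphi(S^m,S^n)=1$ if $m\geq 3n-2$, and $\varphi(S^m,S^n)=\infty$ if $m<3n-2$.

\noindent{\rm(b)} For every other even $n$, we have $\varphi(S^m,S^n)=1$ if $m\geq 3n$, and $\varphi(S^m,S^n)=\infty$ if $m<3n$.

\noindent{\rm(c)} For odd $n$, we have $2\leq\varphi(S^m,S^n)\leq 9$ if $m>4n-4$, and $\varphi(S^m,S^n)=\infty$ if $m<4n-4$. Moreover, $\varphi(S^{4n-4},S^n)\geq2$.
\end{theorem}

This solves Problem~\ref{problem} completely for even $n$, and it lists all pairs with $\varphi=1$. For odd $n$ it decides finiteness for every $m$ except $m=4n-4$. We do not settle that borderline case, nor the exact value in (c). For even $n$ and $m\geq 3n$, the map with one critical point can be taken real analytic (Proposition~\ref{prop:analytic}).

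The first part of the paper carries the idea of \cite{AHSS} over to this global setting. In Section~\ref{sec2} the moving balls are replaced by an explicit open subset of $\R^{m-n}$, which moves in a product of two spheres. For odd $n$ one such family cannot suffice. In Section~\ref{sec3} we obtain NS-pairs by moving handles and connected summands, and give a homological criterion for a collection of them to close up to a sphere. In Section~\ref{sec4}, configurations of one and two points in $S^{n-1}\times S^{n-1}$ provide the required collection.

The second part, Section~\ref{sec5}, contains the obstructions. There we make no assumption on the local structure of the critical points.

We use the notation
$$k=n-1,\qquad d=m-n,\qquad q=d-k$$
everywhere, and we fix a base point $\theta_0\in S^k$. Coefficients are integral when they are not indicated.

\section{Construction for even-dimensional targets}\label{sec2}

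Let $n$ be even, and identify $\R^n$ with $\C^{n/2}$. For $\theta\in S^k$, let $\theta^\perp$ be its Hermitian complement, so that $T_\theta S^k=\R i\theta\oplus\theta^\perp$. We define affine isomorphisms
$$(\alpha_\theta,\beta_\theta):\R^d\to\R^{q+1}\times\theta^\perp$$
in two cases. If $m\geq 3n$, write $\R^d=\R^n\times\R^n\times\R^{m-3n}$ and put
$$\alpha_\theta(x,y,w)=(x-\theta,\langle y,\theta\rangle,w),\qquad \beta_\theta(x,y,w)=y-\langle y,\theta\rangle\theta .$$
If $n\in\{2,4,8\}$ and $m\geq 3n-2$, regard $\R^n$ as a normed division algebra with imaginary units $i=e_1,e_2,\dots,e_k$ acting from the left. Write $\R^d=\R^n\times\R^{n-2}\times\R^{m-3n+2}$ and put
$$\alpha_\theta(x,y,w)=(x-\theta,w),\qquad\beta_\theta(x,y,w)=\textstyle\sum_j y_je_{j+1}\theta .$$
In both cases $A_\theta=\alpha_\theta^{-1}(0)$ is an affine $(n-2)$-plane on which $x=\theta$. These planes are disjoint, and their union $A$ is a submanifold of $\R^d$, closed as a subset. Set
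$$Q=\R^d\setminus A,\qquad F=S^k\times S^q .$$
Let $\sigma_\theta:T_\theta S^k\to S^k\setminus\{-\theta\}$ be inverse stereographic projection. Then
$$\psi_\theta=\Bigl(\sigma_\theta\bigl(\beta_\theta+i\theta\log|\alpha_\theta|\bigr),\ \frac{\alpha_\theta}{|\alpha_\theta|}\Bigr)$$
is a diffeomorphism from $\R^d\setminus A_\theta$ onto $(S^k\setminus\{-\theta\})\times S^q$. In particular, we have a family of open embeddings of the fixed manifold $Q$ in $F$.

Write $S^n=\R^n\cup\{\infty\}$, and let
$$U=(Q\times\R^n)\cup\bigl(F\times(S^n\setminus\{0\})\bigr),$$
where $(p,v)$ is identified with $(\psi_{v/|v|}(p),v)$ for $v\neq0$. The second projections define a submersion $f_0:U\to S^n$. Two points with the same image lie in a common chart, so $U$ is Hausdorff. To recognize $U$ we use the following standard fact.

\begin{lemma}\label{lem:ray}
Let $M$ and $X$ be manifolds without boundary. Let $C\cong X\times[0,\infty)$ be a submanifold of $M$ of positive codimension, closed as a subset. Then $M\setminus C$ is diffeomorphic to $M$.
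\end{lemma}

\begin{proof}
Prolong $C$ slightly to $X\times(-1,\infty)$. Choose a tubular neighborhood $\nu\times(-1,\infty)$, with $\nu$ a Euclidean vector bundle over $X$, such that $\{(\xi,t):|\xi|\leq1,\ t\geq-1/2\}$ is closed in $M$. Let $b\geq0$ be smooth, with $b(0)=1$ and $b=0$ on $[1/4,\infty)$. The map
$$(\xi,t)\mapsto\Bigl(\xi,\ t+\int_{-1}^t\frac{b(|\xi|^2+s^2)}{|\xi|^2+s^2}\,ds\Bigr)$$
takes the complement of $C$ in the neighborhood diffeomorphically onto the neighborhood, and it extends by the identity.
\end{proof}

\begin{lemma}\label{lem:U}
The manifold $U$ is diffeomorphic to $\R^m$.
\end{lemma}

\begin{proof}
Let $C$ be the set of points $(\theta,z,v)\in S^k\times S^q\times(S^n\setminus\{0\})$ with $v=\infty$ or $v/|v|=-\theta$. In the coordinate $v/|v|^2$ one sees that $C\cong F\times[0,\infty)$. It is closed in $U$, because it misses $Q\times\R^n$. The maps $\psi_\theta$ identify $U\setminus C$ with the complement in $\R^d\times\R^n$ of the closed set
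$$\{(p,t\theta):\theta\in S^k,\ p\in A_\theta,\ t\geq0\}\cong A\times[0,\infty).$$
Now apply Lemma~\ref{lem:ray} twice.
\end{proof}

We identify $U$ with $S^m\setminus\{o\}$ and modify $f_0$ so that it extends smoothly over $o$. Let $\chi=\sum\epsilon_j\chi_j$, where $\{\chi_j\}$ is a partition of unity on $Q$ with compact supports. If the numbers $\epsilon_j>0$ decrease fast enough, then $\chi$ tends to zero at infinity in $Q$, and $\chi\circ\psi_\theta^{-1}$ extends by zero to a smooth function on $F\times S^k$. Hence $\chi$ extends by zero from $Q\times\R^n$ to a smooth function on $f_0^{-1}(\R^n)$. The function
$$\rho=|f_0|^2+\chi$$
is positive, and a sequence converges to $o$ exactly when $\rho$ tends to zero along it.

Choose smooth non-decreasing functions $\lambda_j$ with $\lambda_j=0$ on $(0,1/(j+1)]$ and $\lambda_j=1$ on $[1/j,\infty)$. Each $\lambda_j(\rho)f_0$ vanishes near $o$. Thus, for $\lambda=\sum\epsilon'_j\lambda_j$ with sufficiently small $\epsilon_j'>0$, the map $f=\lambda(\rho)f_0$ extends smoothly to $S^m$.

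Near $f_0^{-1}(\infty)$ the factor $\lambda(\rho)$ is constant, and along $f_0^{-1}(0)$ we have $df=\lambda\,df_0$. Elsewhere $df\equiv\lambda\,df_0$ modulo $\R f_0$. The radial vector field $R=v\,\partial_v$ is the same in both charts, and
$$df(R)=\bigl(\lambda(\rho)+2\lambda'(\rho)|f_0|^2\bigr)f_0 .$$
So $f$ is a submersion on $U$, and we have obtained the following.

\begin{proposition}\label{prop:even}
If $n$ is even and $m\geq3n$, or if $n\in\{2,4,8\}$ and $m\geq 3n-2$, then $\varphi(S^m,S^n)\leq1$.
\end{proposition}

Looijenga's approximation of odd maps \cite{Lo} gives a refinement.

\begin{proposition}\label{prop:analytic}
If $n$ is even and $m\geq 3n$, there is a real analytic map $S^m\to S^n$ with exactly one critical point.
\end{proposition}

\begin{proof}
The involution $(p,v)\mapsto(-p,-v)$ extends to $U$: on $F$ it changes the sign of all coordinates except the complex one corresponding to $\langle y,\theta\rangle$. It is free on the two sets removed in Lemma~\ref{lem:U}. Hence $U\cong\R^m$ equivariantly, and $f_0$ is odd.

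The semialgebraic set $Q$ carries a positive even smooth semialgebraic function tending to zero at infinity. It has finitely many critical values. Composing it with a sufficiently flat increasing function, we may assume that $\chi$ is even and has no small critical values. Add to $R$ the gradient of $\chi$, multiplied by a positive even function on $Q$ which decays so fast that the product extends smoothly by zero. The resulting field $R'$ satisfies $df_0(R')=f_0$, and $R'\rho>0$ on $\{\rho\leq\epsilon\}$ for small $\epsilon$. Its flow identifies this set with $\Sigma\times[1,\infty)$, where $\Sigma=\rho^{-1}(\epsilon)$, so that $f_0(x,r)=g(x)/r$.

The region between $\Sigma$ and a large sphere lies between two collars of the same end, so its quotient by the involution is an $h$-cobordism. Since $m\geq6$ and $\mathrm{Wh}(\Z/2)=0$, it is a product \cite{Mi2}. We may therefore assume that $\Sigma$ is the unit sphere and $r$ is the radius.

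Approximate the odd map $g$ in the $C^1$ topology by a homogeneous polynomial map $G$ of odd degree $N$. Interpolating over $1\leq r\leq2$ and reparametrizing the radius, we get a smooth map $f_1:S^m\to S^n$ which is a submersion off $o$ and equals $G$ in stereographic coordinates near $o$. The least singular value of $df_1$ is at least a positive multiple of $\operatorname{dist}(\cdot,o)^{N-1}$. Approximate $f_1$ in the $C^N$ topology by a polynomial map to $\R^{n+1}$ with the same $N$-jet at $o$, and divide by the norm. A bound of the same form persists. The point $o$ is critical by Theorem~\ref{thm:AF}\,(a).
\end{proof}

\section{Bundles arising from NS-pairs}\label{sec3}

In this section and the next we assume $k\geq2$ and $m>4n-4$, that is, $d\geq 3k$. Put
$$c=d-2k+1\geq k+1,\qquad X=S^k\times D^{q+1},\qquad Y=S^{2k-1}\times D^{c+1}.$$
The letters $V,V',\dots$ denote boundary connected sums of copies of $X$ and $Y$. The boundary $F=\partial V$ is $(k-1)$-connected, and $\pi_k(F)=\pi_k(V)=H_k(V)$.

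Consider smooth bundles over $S^k$ whose fiber over $\theta_0$ is identified with $V$, equipped with a homotopy class of sections along which the vertical tangent bundle is trivial. Their isomorphism classes form an abelian group $\Gamma(V)$, a subgroup of $\pi_k(B\mathrm{Diff}(V,*))$. Sections can be pushed into the boundary, uniquely up to homotopy. For $\gamma\in H_k(V)$, let $t(\gamma)$ be the product bundle with the graph of $\gamma$ as its section. Changing the section of any bundle by $\gamma$ adds $t(\gamma)$.

We use two constructions.

\emph{Pushing a summand.} A copy of $X$ or $Y$ can be attached to a bundle by fiberwise boundary connected sum along a section. This requires a framing of the section, but the result is independent of it. Indeed, $\pi_k(SO(2k-1))\to\pi_k(SO(d))$ is onto, and $SO(2k-1)$ acts on $X$ and on $Y$, fixing a boundary point with the standard tangent representation. The operation is additive in the bundle and the section. Attaching along the distinguished section gives homomorphisms $\Gamma(V')\to\Gamma(V'\natural V'')$. If we attach a summand to a product bundle along the graph of $\gamma$, and distinguish a constant section, we say that the summand is \emph{pushed along} $\gamma$.

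\emph{Moving a handle.} Suppose that $V$ is obtained from $V'$ by attaching an $i$-handle, $i\in\{k,2k-1\}$, along a framed sphere $A\subset F'=\partial V'$. A family of framed embeddings $A_\theta$, $\theta\in S^k$, with $A_{\theta_0}=A$, defines an element of $\Gamma(V)$ with constant section in $V'$. We call it a \emph{move} of the handle. Its \emph{track} is the class in $\pi_k(F')$ traced by one point of $A$. The moves form a subgroup which depends only on the isotopy class of the cocore. Pushing a summand along $\gamma$ is the move of its handle in which a disk bounded by $A$ is carried along $\gamma$.

\begin{definition}
An element of $\Gamma(V)$ is \emph{elementary} if its boundary bundle has the form $E\cup((F\setminus\Int P)\times S^k)$, where $P\subset F$ is connected with $\widetilde H_*(P)\cong\Z^2$, the $P$-bundle $E$ arises from an NS-pair, and the section is constant in $F\setminus P$. The elements in the image of $\widetilde H_*(P)\to H_*(F)$ are its \emph{vanishing cycles}.
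\end{definition}

The negative of an elementary element is elementary, by a reflection of the base. So is its image in $\Gamma(V\natural V'')$. To produce NS-pairs, we use that a compact contractible $m$-manifold, $m\geq6$, with handles of index at most $m-3$ has simply connected boundary and is therefore a disk \cite{Sm}.

\begin{lemma}\label{lem:push}
Push some of the summands of $V$ simultaneously along the core $\delta$ of another summand $X$. The result is elementary, and its vanishing cycles are the multiples of $\delta$.
\end{lemma}

\begin{proof}
Let $T=S^k\times D^q$ be a tubular neighborhood of $\delta$ in $\partial X$. The summands are attached within a disk $D_\theta\subset T$ centered at $(\theta,0)$. Let $E$ have fibers $T\setminus\Int D_\theta\simeq S^k\vee S^{d-1}$. Then $E\cup(\partial P\times D^n)$ bounds $T\times D^n$ with an $n$-handle attached along the diagonal of $S^k\times\partial D^n$. This manifold is contractible, hence a disk. Finally, $H_{d-1}(F)=0$.
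\end{proof}

The fibers in the next lemma are barbells, as studied by Budney and Gabai \cite{BG}.

\begin{lemma}\label{lem:barbell}
Let $Z\subset F'$ be a regular neighborhood of the union of $A$, a disjoint sphere $w$ of dimension $i+k-1$, and an arc joining them. Suppose that all $A_\theta$ lie in $Z$, and that the resulting map $S^k\times S^{i-1}\to Z$ sends the fundamental class to $\pm[w]$. Then the move is elementary, and its vanishing cycles are generated by $w$ and the belt sphere.
\end{lemma}

\begin{proof}
Let the fibers of $E$ be the results of surgery on $Z$ along $A_\theta$. Then $P$ is the boundary connected sum of $D^i\times S^{d-i}$ and a tubular neighborhood of $w$. The manifold $E\cup(\partial P\times D^n)$ bounds
$$(Z\times D^n)\cup(D^i\times D^{d-i+1}\times S^k).$$
The second piece consists of two handles, of indices $i$ and $i+k\leq m-3$. They kill the two generators of $\widetilde H_*(Z)$, and the first one also kills $\pi_1(Z)$ when $i=2$. So the union is a disk.
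\end{proof}

\begin{lemma}\label{lem:A}
Every move of a $k$-handle with zero track is elementary, of the form described in Lemma~{\rm\ref{lem:barbell}}.
\end{lemma}

\begin{proof}
Since $d>2(k-1)+(k+1)$, general position shows that the spaces of embeddings and of all maps of $S^{k-1}$ into a $d$-manifold have the same $\pi_k$. A family with zero track thus comes from an element of $\pi_k(\Omega^{k-1}F')=\pi_{2k-1}(F')$.

By Haefliger's theorem \cite{Ha}, a $(2p-d+1)$-connected map from a closed connected $p$-manifold to a $d$-manifold is homotopic to an embedding if $2d\geq3(p+1)$. Hence our element is represented by an embedded sphere $w$, which we may take disjoint from $A$. The corresponding family can be realized by maps into $Z$, and then by embeddings into $Z$. The framings follow by the covering homotopy property.
\end{proof}

Now let $i=2k-1$. The Stiefel manifold of $i$-frames in $\R^d$ is $k$-connected. So a family of embeddings $D^i\to F'$ parametrized by $S^k$ is determined up to homotopy by its track.

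\begin{lemma}\label{lem:B}
Suppose that $A$ is the equator of a $(2k-1)$-sphere $S\subset F'$ with trivial normal bundle, and let $x\in\pi_k(F')$. Consider two moves obtained by carrying the two hemispheres, respectively, along $x$, with any framings. Their difference is elementary, of the form described in Lemma~{\rm\ref{lem:barbell}}.
\end{lemma}

\begin{proof}
Represent $x$ by an embedded sphere meeting $S$ only at a pole, with independent tangent spaces. Its normal bundle is stably trivial of rank greater than $k$, hence trivial. So the wedge of the two spheres thickens to an embedding of the plumbing of $S^k\times D^{2k-1}$ and $D^k\times S$. This gives an embedding in $F'$ of
$$(S^k\times S)\setminus\{(-\theta_0,a)\},\qquad a\in A,$$
which is the inclusion on $\{\theta_0\}\times S$.

Let $A^s\subset S$ be the parallel at height $s$. The spheres $\{\theta\}\times A^s$ form a family of embeddings in $F'$, parametrized by $S^k\times[-\frac12,\frac12]$ minus the point $(-\theta_0,0)$. The two boundary components give the two families in the statement. Their difference is therefore the family over a small sphere around the deleted parameter. It lies in a copy of $A\times D^{k+1}$ with an open ball removed, and it sweeps out a cycle homologous to the boundary $w$ of that ball. Take for $Z$ a tubular neighborhood of this submanifold.
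\end{proof}

The next result plays the role of the unimodularity criterion of \cite{AHSS}. Put $\mathcal H=\bigoplus_{0<j<d}H_j(F)$.

\begin{proposition}\label{prop:criterion}
Let $\mu_1,\dots,\mu_N\in\Gamma(V)$ be elementary, where $N=\rk\mathcal H-1$. Suppose that $\mu_1+\dots+\mu_N=t(\gamma)$ with $\gamma\neq0$, and that $\mathcal H$ is the direct sum of $\Z\gamma$ and the subgroup generated by the vanishing cycles. Then $\varphi(S^m,S^n)\leq N$.
\end{proposition}

\begin{proof}
We first recall the usual cone construction (see \cite{Lo,FP}). An NS-pair gives a smooth map $g:S^{m-1}\to\R^n$ which is the projection on $\partial P\times D^n$, and such that elsewhere $|g|>1$ and $g/|g|$ is the bundle projection. The map
\begin{equation}\label{eq:cone}
rx\mapsto e^{1-1/r}g(x)
\end{equation}
is smooth on $D^m$ and is a submersion off the origin. Glue the inverse image of $D^n$, which is star-shaped, to $(F\setminus\Int P)\times D^n$. In this way the boundary bundle of each $\mu_j$, together with its section, extends over $D^n$ with one critical point.

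By the relation, these pieces assemble to a map $M_1\to D^n$ with $\partial M_1=F\times S^k$. It has a section which restricts to the graph of $\gamma$ on the boundary. Up to homotopy, $M_1$ is $F$ with cones attached along the $P_j$. The closed manifold $M=M_1\cup(F\times D^n)$ is simply connected and maps to $S^n$ with $N$ critical points.

The first page of the spectral sequence of $F\subset M_1\subset M$ is the complex
$$H_*(M,M_1)\xrightarrow{\ v\ }\bigoplus_j\widetilde H_*(P_j)\xrightarrow{\ \iota\ }H_*(F),$$
where $\iota$ is induced by the inclusions. The middle group is $\Z^{2N}$, and the image of $\iota$ is a direct summand of rank $N$. The complement of a tube around any regular fiber has the same description as $M_1$. So Poincar\'e duality, which reverses the filtration, identifies $v$ with the restriction $H^*(F)\to\bigoplus_j\widetilde H^*(P_j)$. Hence the image of $v$ is also a direct summand of rank $N$, and the complex is exact in the middle.

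What remains is one copy of $\Z$ in each of the degrees $0,k,d$, from the cokernel of $\iota$, and in each of the degrees $n,d+1,m$, from the kernel of $v$. The generator in degree $n$ is $\{*\}\times D^n$. Since the graph of $\gamma$ bounds in $M_1$, the next differential sends it to $\pm\gamma$, the generator in degree $k$. Thus $H_j(M)=0$ for $0<j<d$. As $d>m/2$, the manifold $M$ is a homotopy sphere.

The complement of a small ball around a critical point is a disk. The map \eqref{eq:cone} stays smooth if $g$ is composed with a diffeomorphism of $S^{m-1}$. So we can reglue the ball to obtain the standard sphere.
\end{proof}

\section{Construction for odd-dimensional targets}\label{sec4}

We keep the notation of Section~\ref{sec3} and assume that $k$ is even, so that the antipodal map of $S^k$ has degree $-1$. Given a decomposition with two summands $X$ whose cores are $x$ and $z$, let $K(z,x)$ denote the push of the summand with core $z$ along $x$. Our first relation comes from the motion of one point in $S^k\times S^k$.

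\begin{lemma}\label{lem:one}
The manifold $V_0=X\natural X$ has two decompositions, one with cores $a,b$ and one with cores $\delta=a-b$ and $b$, such that the handles of $a$ and $\delta$ have isotopic cocores and
$$K(b,a)+K(a,b)+K(\delta,b)-K(b,\delta)=-t(b).$$
Here the first two terms refer to the first decomposition, and the next two refer to the second.
\end{lemma}

\begin{proof}
Let $W_\theta$ be the complement in $S^k\times S^k$ of a small open ball around $(-\theta,-\theta)$, and let $\omega$ be the bundle with fibers $W_\theta\times D^c$. Consider the spheres
$$S_a=S^k\times\{\theta\},\qquad S_b=\{\theta\}\times S^k,\qquad S_\delta=\{(x,-x):x\in S^k\},$$
whose classes satisfy $\delta=a-b$. The first and the third meet $S_b$ transversely in one point each, namely $g(\theta)=(\theta,\theta)$ and $g'(\theta)=(\theta,-\theta)$. Stereographic projection and parallel transport identify the complement of either wedge with $T_{-\theta}S^k\oplus T_{-\theta}S^k$, with origin $(-\theta,-\theta)$. Radial expansion in these coordinates identifies $W_\theta$ with a plumbing neighborhood $N_1\cup N_2$ of that wedge, smoothly in $\theta$.

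Split $D^c$ into two half-disks $D^c_\pm$. Then $(N_1\cup N_2)\times D^c$ shrinks fiberwise onto $(N_1\times D^c_-)\cup(N_2\times D^c_+)$, which is a boundary connected sum. Each summand forms a product bundle with fiber $X$, since the normal bundles are pulled back from $TS^k$ and $TS^k\oplus\R$ is trivial. Over $\theta_0$ we obtain the two decompositions. In both, the cocore of the first handle is the slice of $W_{\theta_0}\times D^c$ where the first coordinate is $-\theta_0$.

The section $g$ has degree $1$ on both $S_a$ and $S_b$. The section $g'$ has degree $1$ on $S_\delta$ and degree $-1$ on $S_b$. By additivity,
\begin{align*}
(\omega,g)&=\bigl(K(b,a)+t(a)\bigr)+\bigl(K(a,b)+t(b)\bigr),\\
(\omega,g')&=\bigl(K(b,\delta)+t(\delta)\bigr)-\bigl(K(\delta,b)+t(b)\bigr).
\end{align*}
The two sections differ by $2b$, so $(\omega,g)-(\omega,g')=t(2b)$. This is the stated relation.
\end{proof}

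The second relation comes from two points, one of which moves.

\begin{lemma}\label{lem:two}
Let $V_1=X\natural X\natural Y$ have cores $x,z,y$, and let $\Pi(x)$ be the push of $Y$ along $x$. Then
$$K(z,x)+\Pi(x)=\mu-\mu'+\mu'',$$
where the three terms are elementary as in Lemma~{\rm\ref{lem:barbell}}, and
\begin{itemize}
\item[{\rm(i)}] $\mu$ is a move of the handle of $z$ with zero track;
\item[{\rm(ii)}] $\mu'$ has a vanishing cycle which maps to $y\in H_{2k-1}(V_1)$;
\item[{\rm(iii)}] the belt sphere of $Y$ is a vanishing cycle of $\mu''$.
\end{itemize}
\end{lemma}

\begin{proof}
Decompose the second factor of $S^k\times S^k$ as $D_+\cup(S^{k-1}\times I)\cup D_-$. Let $\Delta_\theta$ be the hemisphere of the first factor centered at $\theta$, and put
$$B=S^k\times S^{k-1}\times I\times D^c,\qquad h_\pm(\theta)=\Delta_{-\theta}\times D_\pm\times D^c .$$
Thus $h_\pm(\theta)$ is a $k$-handle on $B$ with core $\{-\theta\}\times D_\pm\times\{0\}$. Its cocores $\Delta_{-\theta}\times D^c$ form a trivial disk bundle.

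The manifold $B\cup h_\pm(\theta)$ is the product of $D^c$ with the complement of the open ball $\Int(\Delta_\theta\times D_\pm)$ in $S^k\times D^k$. The ball is joined to the boundary by an arc $\{\theta\}\times\{v\}\times I$. So these manifolds form the bundle with fiber $X\natural Y$ in which $Y$ is pushed along $x$. Over $\theta_0$, the summand $Y$ is a neighborhood of $y_\pm\cup C$, where
$$y_\pm=\partial(\Delta_{\theta_0}\times D_\pm)\times\{0\},\qquad C=\{\theta_0\}\times\{v\}\times I\times D^c,$$
and $C$ is its cocore.

The attaching sphere of the other handle $h_\mp(\theta_0)$ bounds a disk away from this summand, by general position. Its framing is standard, because $B\cup h_+(\theta_0)\cup h_-(\theta_0)$ is parallelizable. This manifold therefore has two decompositions $(X\natural Y)\natural X$, one for each sign. We identify it with $V_1$ by the one in which $y=y_+$ and $h_-$ is the handle of $z$. Let $\Pi_\pm$ be the push along $x$ of the summand containing $y_\pm$, so that $\Pi(x)=\Pi_+$.

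Let $\xi$ be the bundle with fibers $B\cup h_+(\theta_0)\cup h_-(\theta)$ and constant section in $B$. Define
$$\mu=\xi+K(z,x),\qquad\mu'=\xi-\Pi_-,\qquad\mu''=\Pi_+-\Pi_- .$$
The required identity is immediate. Both $\xi$ and $K(z,x)$ are moves of $h_-$, with tracks $-x$ and $x$. Lemma~\ref{lem:A} gives (i).

Both $\xi$ and $\Pi_-$ are obtained from the bundle $B\cup h_-(\theta)$ by attaching one $k$-handle to each fiber. The two attaching families agree over $\theta_0$, and their base points trace homotopic sections. Hence $\mu'$ is a move of $h_+$ with zero track, and Lemma~\ref{lem:A} applies. Let $w$ be the sphere given by that lemma.

To compute its class, use the Wang homomorphism $H_k(V_1)\to H_{2k-1}(V_1)=\Z y$. It is additive in the bundle, and its image consists of the classes which vanish in the total space. For $\Pi_-$ it is zero, since the cocores of $Y$ form a relative cycle meeting $y_-$ once. For $\xi$ it is onto. Indeed, $\xi$ is obtained from $S^k\times(S^k\times S^k)$ by removing a fixed ball and a moving ball and multiplying by $D^c$. The cycle $S^k\times(\{-\theta_0\}\times S^k)$ misses the fixed ball and meets the centers of the moving ball once, transversely, so $y_-$ bounds. The Wang homomorphism of $\mu'$ is therefore onto. Its image is generated by $w$, which proves (ii).

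Finally, removing a neighborhood of $C$ from $V_1$ joins the two balls into a single ball. Its boundary, times $\{0\}$, is a sphere with trivial normal bundle whose hemispheres are the remaining parts of $y_+$ and $y_-$. The elements $\Pi_\pm$ are the moves of the handle with cocore $C$ which carry these hemispheres along $x$. Lemma~\ref{lem:B} gives (iii).
\end{proof}

\begin{proposition}\label{prop:odd}
If $n\geq3$ is odd and $m>4n-4$, then $\varphi(S^m,S^n)\leq9$.
\end{proposition}

\begin{proof}
Let $V=V_0\natural Y_1\natural Y_2\natural Y_3$, so that $\rk\mathcal H=10$, and let $\Pi_j$ denote the pushes of $Y_j$. The homomorphism $\Gamma(V_0)\to\Gamma(V)$ sends $t(b)$ to $t(b)+\sum_j\Pi_j(b)$. Since $a-\delta=b$, Lemma~\ref{lem:one} gives
\begin{multline*}
\bigl(K(b,a)+\Pi_1(a)\bigr)+\bigl(K(a,b)+\Pi_2(b)\bigr)+\bigl(K(\delta,b)+\Pi_3(b)\bigr)\\
-\bigl(K(b,\delta)+\Pi_1(\delta)\bigr)=t(-b).
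\end{multline*}
The last bracket is elementary by Lemma~\ref{lem:push}. For $j=1,2,3$, Lemma~\ref{lem:two} applied to $V_0\natural Y_j$ writes the $j$-th bracket as $\mu_j-\mu_j'+\mu_j''$. The handles of $a$ and $\delta$ have isotopic cocores, so $\mu_2+\mu_3$ is a move of one $k$-handle with zero track. It is elementary by Lemma~\ref{lem:A}. Thus $t(-b)$ is a sum of nine elementary elements.

The vanishing cycles of $\mu_1$, $\mu_2+\mu_3$ and the $\mu''_j$ include the five belt spheres of the first decomposition. These generate the kernel of $\mathcal H\to H_*(V)$. The $\mu_j'$ supply the cores of the $Y_j$, and the last bracket supplies $\delta$. No other term has a vanishing cycle in degree $k$. The vanishing cycles therefore generate a complement of $\Z b$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Non-existence theorems}\label{sec5}

In this section $n\geq3$, $m\geq2n-1$, and $f:S^m\to S^n$ is a smooth map with finite critical set $\Sigma$. Over the set of regular values, which is simply connected, $f$ is a bundle. The singular fibers do not separate $S^m$, so the fiber $F$ is a closed connected oriented $d$-manifold.

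Let $y_1,\dots,y_r$, $r\geq1$, include all critical values, and let $y_0$ be one more point. Choose small disjoint disks $D_i$ around them, and put
$$N_i=f^{-1}(D_i),\qquad Q_i=f^{-1}(y_i)\setminus\Sigma,\qquad M_1=S^m\setminus\Int N_0 .$$
Up to homotopy, $M_1$ is the union of $N_1,\dots,N_r$ along a common fiber. Hence $H_*(M_1,F)=\bigoplus_{i\geq1}H_*(N_i,F)$. Since $N_0=F\times D^n$, we have $H^{m-1}(M_1)=0$ and
\begin{equation}\label{eq:alex}
\widetilde H_j(M_1)\cong H_{j+1}(S^m,M_1)\cong H_{j-k}(F)\qquad(j<m-1),
\end{equation}
and similarly in cohomology. Let $u$ generate $H^k(M_1)\cong\Z$.

Shrinking $D_i$ does not change the homotopy type of $N_i$. So $H^*(N_i)$ is the \v Cech cohomology of $f^{-1}(y_i)$. Since $\Sigma$ is finite,
\begin{equation}\label{eq:cech}
H^j(N_i)\cong H^j_c(Q_i)\cong H_{d-j}(Q_i)\qquad(j\geq2).
\end{equation}
Removing a tube around a regular fiber turns $N_i$ into a cobordism from $F\times S^k$ to $\partial N_i$. By excision, its homology relative to either end is $H_*(N_i,F)$. Therefore
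\begin{equation}\label{eq:dual}
H^j(N_i,F)\cong H_{m-j}(N_i,F).
\end{equation}

\begin{lemma}\label{lem:conn}
The group $H_j(N_i,F)$ vanishes unless $n\leq j\leq d$, and it is free for $j=n$ and $j=d$. Moreover, $H_j(F)=0$ for $0<j<k$.
\end{lemma}

\begin{proof}
We first show that $Q_i\neq\emptyset$. Otherwise $N_i$ is acyclic, and $\partial N_i$ is a homology sphere of dimension at least $2k$ which fibers over $S^k$. Let $D$ be the Wang derivation of $H^*(F;\Q)$, of degree $1-k$. Since $\partial N_i$ has no cohomology in degrees $k$ and $2k-1$, there are classes $x,y$ with $Dx=1$ and $Dy=x$. If $k$ is odd, then $x^j=0$ implies $x^{j-1}=0$. If $k$ is even, then $x^2=0$, and $y^j=0$ implies first $xy^{j-1}=0$ and then $y^{j-1}=0$. In either case nilpotence gives $1=0$, a contradiction.

It follows from \eqref{eq:cech} that $H^d(N_i)\to H^d(F)$ is onto and that $H^j(N_i,F)=0$ for $j>d$. Together with \eqref{eq:dual}, this gives the vanishing range and the freeness for $j=d$. The statement on $F$ now follows from \eqref{eq:alex}. In particular $H^{d-1}(F)=0$, so $H_n(N_i,F)\cong H^d(N_i,F)$ embeds in the free group $H^d(N_i)\cong H_0(Q_i)$.
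\end{proof}

Recall the theorem of Adams \cite{Ad}: if $Sq^n$ is non-zero in the mapping cone of a stable map $S^{2n-1}\to S^n$, $n\geq2$, then $n\in\{2,4,8\}$.

\begin{corollary}\label{cor:low}
If $m<3n-2$, then $m=2n-1$ and $n\in\{4,8\}$.
\end{corollary}

\begin{proof}
Here $d<2k$, so $F$ is a homology sphere. The map $H_d(F)\to H_d(M_1)\cong H_{d-k}(F)$ is injective, which forces $d=k$. Then $H_*(M_1,F)=0$. So two regular fibers have linking number $\pm1$, that is, $f$ has Hopf invariant $\pm1$.
\end{proof}

\subsection{The case of odd $n$}

For a genuine bundle over a sphere, the transfer \cite{BeG} shows that the fiber has Euler characteristic zero if it is null-homologous. The next lemma, valid for both parities of $n$, is a graded version which allows critical points. Write $\beta_j=\rk H_j(F)$.

\begin{lemma}\label{lem:trace}
If $m<4n-4$, or if $r=1$, then $\sum_{j\geq0}(-1)^{jk}\beta_{jk}=0$.
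\end{lemma}

\begin{proof}
We use rational coefficients. Let $B=S^n\setminus\bigcup_{i\geq0}\Int D_i$, which is homotopy equivalent to a wedge of $k$-spheres, and let $E=f^{-1}(B)$. If $r=1$, the bundle $E\to B$ is trivial. If $m<4n-4$, then $d-2k<k-1$. The cohomology of $F$ lies in degrees $0$, $d$ and $k,\dots,d-k$, and no two of these differ by $k-1$. So the spectral sequence collapses in both cases.

Consequently $\mathcal A=\bigoplus_jH^{jk}(E)$ is a free graded module over $H^*(B)$. Let $\tau\in H^k(B)$ be the supertrace of multiplication by $u$ on $\mathcal A$. Its restriction to $\partial D_i$ is the supertrace of $u$ on $\mathcal A_i=\bigoplus_jH^{jk}(\partial N_i)$ over $\Lambda=H^*(\partial D_i)$.

On $\partial N_0=F\times S^k$ we have $u=u|_F\pm s$, where $s$ is the generator of $H^k(S^k)$. Multiplication by $u|_F$ raises the degree in $H^*(F)$ and contributes nothing. Hence
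$$\langle\tau,[\partial D_0]\rangle=\pm\textstyle\sum_j(-1)^{jk}\beta_{jk}.$$
The boundary spheres add up to zero in $H_k(B)$, so it suffices to show that $\tau$ vanishes on $\partial D_i$ for $i\geq1$.

By \eqref{eq:cech}, the class $u|_{N_i}$ comes from a class $\bar u\in H^k(K,\partial K)$, for some compact $d$-dimensional submanifold $K\subset Q_i$. As $f$ is a submersion along $K$, we may shrink $D_i$ so that $K\times D_i$ embeds in $N_i$ over $D_i$. Then $u|_{N_i}$ is the pull-back of $\bar u$ under the collapse $N_i\to K/\partial K$, because the two classes agree on $f^{-1}(y_i)$. Multiplication by $u$ therefore factors into $\Lambda$-linear maps
$$\mathcal A_i\to\bigoplus_jH^{jk}(K)\otimes\Lambda\xrightarrow{\ \bar u\ }\bigoplus_jH^{jk}(K,\partial K)\otimes\Lambda\to\mathcal A_i .$$
Permute the factors cyclically. The supertrace becomes that of multiplication by $\bar u|_K\otimes1$ on $\bigoplus_jH^{jk}(K)\otimes\Lambda$. This map raises the degree in $H^*(K)$, so its supertrace is zero.
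\end{proof}

When $k$ is even, the sum in Lemma~\ref{lem:trace} is at least $\beta_0=1$. This proves the following.

\begin{proposition}\label{prop:oddlow}
Let $n\geq3$ be odd and $m\geq2n-1$. Then $\varphi(S^m,S^n)\geq2$, and $\varphi(S^m,S^n)=\infty$ if $m<4n-4$.
\end{proposition}

\subsection{The case of $m=3n-2$ and $m=3n-1$}

\begin{proposition}\label{prop:hopf}
If $n$ is even, $m\in\{3n-2,3n-1\}$ and $\varphi(S^m,S^n)$ is finite, then $n\in\{2,4,8\}$.
\end{proposition}

We prove this by constructing a map of Hopf invariant one out of a singular fiber. We may assume $n\geq6$. Then $k\geq5$ is odd, $d\in\{2k,2k+1\}$, and Lemma~\ref{lem:trace} applies. By \eqref{eq:alex} and Lemma~\ref{lem:conn} there is an exact sequence
$$0\to H_n(M_1,F)\to H_k(F)\to H_k(M_1)=\Z\to0 .$$
So $H_k(F)$ is free and $u|_F$ is primitive. Let $\kappa\in H^{2k}(M_1)\cong H^k(F)$ be the primitive class corresponding to $u|_F$.

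\begin{lemma}\label{lem:X}
For some $i$, there are a connected stably parallelizable $(2n-1)$-manifold $X$ without boundary, a smooth proper map $p:X\to Q_i$ and a smooth map $t:X\to\R/\Z$, such that
$$H_k(X)=0,\qquad\langle p^*\kappa\cup[dt],[X]\rangle=\pm1 .$$
Here $\kappa$ is regarded as an element of $H_c^{2k}(Q_i)$ by \eqref{eq:cech}.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:trace} gives $\beta_k=2$ if $d=2k$, and $\beta_k=1$ if $d=2k+1$. Thus $F$ has the homology of $S^k\times S^q$. By \eqref{eq:alex} and Lemma~\ref{lem:conn}, $H_*(M_1,F)$ consists of two copies of $\Z$, in degrees $q+1$ and $2k$. These degrees add up to $m$, so by \eqref{eq:dual} both copies come from the same $N_i$. Hence $H^*(M_1)\cong H^*(N_i)$, and $Q=Q_i$ satisfies
$$H_j(Q)\cong H^{d-j}(M_1)\qquad(j\leq d-2).$$
Also, $Q$ has trivial normal bundle in $S^m\setminus\Sigma$.

If $d=2k+1$, then $Q$ is connected, $H_k(Q)=0$, and $H_1(Q)\cong\Z$ is generated by the dual of $\kappa$. Take $X=Q$, and let $t$ represent a generator of $H^1(Q)$.

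If $d=2k$, then $Q$ has two components, $H_{k-1}(Q)=0$ and $H_k(Q)\cong\Z$. One component $Q'$ thus has $H_{k-1}(Q')=H_k(Q')=0$. On $\partial N_0=F\times S^k$ we have $u=u|_F\pm s$ and $\kappa=\kappa|_F\pm u|_F\,s$. Now $u\kappa\in H^{m-1}(M_1)=0$ and $(u|_F)^2=0$, so $\kappa|_F=0$. This means that the values of $\kappa$ on the two components of $Q$ add up to zero. Since $\kappa$ is primitive, they are $\pm1$. Take $X=Q'\times\R/\Z$ with its two projections.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{prop:hopf}}]
Choose a ball $B_0\subset\Int M_1$ containing $\Sigma$ in its interior. Choose a smooth contraction $G:M_1\times[0,1]\to S^m$ which maps $B_0\times[0,1]$ into $B_0$, is the inclusion for $\tau$ near $0$, and is a single point for $\tau$ near $1$. Let $e:S^n\to S^n$ be a smooth map of degree one which is constant outside $\Int D_0$. Then $h=e\circ f\circ G$ is constant near $\tau=0,1$ and on $B_0\times[0,1]$. Therefore
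$$g:X\to S^n,\qquad g(x)=h(p(x),t(x)),$$
is smooth, and constant outside a compact set. Since $H^n_c(X)\cong H_k(X)=0$, it has a Hopf invariant. We compute it by Whitehead's integral \cite{Wh}.

Let $\omega$ be an $n$-form on $S^n$ of integral one. Write $f^*e^*\omega=d\eta$, with $\eta$ vanishing on $B_0$. The restriction $\alpha$ of $\eta$ to $M_1$ is closed and represents $\pm u$. Put $\tilde\eta=G^*\eta$, and let $\chi(\tau)$ be a function equal to $1$ near $0$ and to $0$ near $1$. The forms $\zeta=\tilde\eta-\chi\alpha$ and $\sigma=d\chi$ vanish near $\tau=0,1$, so they descend to $M_1\times\R/\Z$. We have $h^*\omega=d\zeta+\sigma\wedge\alpha$. As $k$ is odd,
$$\Theta:=\zeta\wedge(d\zeta+2\sigma\wedge\alpha)=\tilde\eta\wedge d\tilde\eta+d(\chi\alpha\wedge\tilde\eta).$$
This form is closed, and $\chi\alpha\wedge\tilde\eta$ vanishes near $\tau=0,1$.

For a $2k$-cycle $z$ in $M_1$, the integral of $\Theta$ over $z\times[0,1]$ is thus, up to sign, the integral of $\eta\wedge d\eta$ over a chain in $S^m$ bounded by $z$. The form $\eta\wedge d\eta$ is closed and supported in $N_0=F\times D_0$. For a $k$-cycle $z'$ in $F$, its integral over $z'\times D_0$ is $\pm u(z')$, because the integral of $\eta$ over $z'\times\{y\}$ does not depend on $y$. Hence $\Theta$ represents $\pm\kappa\times[d\tau]$. We now pull all forms back to $X$, where $\alpha$ and $\zeta$ have compact support. Lemma~\ref{lem:X} gives $\int_X\Theta=\pm1$.

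Write $\sigma\wedge\alpha=d\beta$ on $X$, with $\beta$ compactly supported. The Hopf invariant of $g$ is
$$\int_X(\zeta+\beta)\wedge d(\zeta+\beta)=\int_X\Theta+\int_X\beta\wedge\sigma\wedge\alpha .$$
Since $H^k(X;\R)=0$, we can write $\alpha=d\alpha'$ and then $\beta+\sigma\wedge\alpha'=d\lambda$, with no condition on supports. The last integral equals $\int_Xd\lambda\wedge\sigma\wedge\alpha$, which is zero because $\sigma\wedge\alpha$ is closed with compact support. So the Hopf invariant is $\pm1$.

Take a compact connected codimension-zero submanifold $X_0\subset X$ containing the supports of $\alpha$, $\zeta$ and $\beta$. Take it so large that $g$ induces a map $X_0/\partial X_0\to S^n$ which is zero on $H^n$. In the mapping cone, the generator of $H^n(S^n)$ extends to a class whose square generates $H^{2n}\cong\Z$. Since $X_0$ is stably parallelizable, the Pontryagin--Thom collapse gives a stable map $S^{2n-1}\to X_0/\partial X_0$ of degree one. By naturality, $Sq^n$ is non-zero in the mapping cone of its composite with $g$. Adams' theorem completes the proof.
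\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The upper bounds are Propositions~\ref{prop:even} and~\ref{prop:odd}, and $\varphi\neq0$ by Theorem~\ref{thm:AF}\,(a). This settles $n=2$. For $n\geq3$, Theorem~\ref{thm:AF}\,(c) covers $m\leq2n-2$. For $m\geq2n-1$, the remaining assertions follow from Corollary~\ref{cor:low} and Proposition~\ref{prop:hopf} when $n$ is even, and from Proposition~\ref{prop:oddlow} when $n$ is odd. \qed

\begin{remark}
For odd $n$ and $m=4n-4$, the spectral sequence in Lemma~\ref{lem:trace} need not collapse, and the plumbing in Lemma~\ref{lem:B} need not embed. The first pair left undecided is $(8,3)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ad} J.~F.~Adams, \emph{On the non-existence of elements of Hopf invariant one}, Ann. of Math. (2) \textbf{72} (1960), 20--104.

\bibitem{AF} D.~Andrica and L.~Funar, \emph{On smooth maps with finitely many critical points}, J. London Math. Soc. (2) \textbf{69} (2004), 783--800; Addendum, ibid. \textbf{73} (2006), 231--236.

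\bibitem{AHSS} R.~Ara\'ujo dos Santos, M.~A.~B.~Hohlenwerger, O.~Saeki and T.~O.~Souza, \emph{New examples of Neuwirth--Stallings pairs and non-trivial real Milnor fibrations}, Ann. Inst. Fourier \textbf{66} (2016), 83--104.

\bibitem{BeG} J.~C.~Becker and D.~H.~Gottlieb, \emph{The transfer map and fiber bundles}, Topology \textbf{14} (1975), 1--12.

\bibitem{BG} R.~Budney and D.~Gabai, \emph{On the automorphism groups of hyperbolic manifolds}, arXiv:2303.05010.

\bibitem{CL} P.~T.~Church and K.~Lamotke, \emph{Non-trivial polynomial isolated singularities}, Indag. Math. \textbf{37} (1975), 149--154.

\bibitem{Fu1} L.~Funar, \emph{Global classification of isolated singularities in dimensions $(4,3)$ and $(8,5)$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{10} (2011), 819--861.

\bibitem{Fu2} L.~Funar, \emph{Maps with finitely many critical points into high dimensional manifolds}, arXiv:1906.00718.

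\bibitem{Fu3} L.~Funar, \emph{Singular fibrations over surfaces}, arXiv:2202.07018.

\bibitem{FP} L.~Funar and C.~Pintea, \emph{Manifolds which admit maps with finitely many critical points into spheres of small dimensions}, Michigan Math. J. \textbf{67} (2018), 585--615.

\bibitem{Ha} A.~Haefliger, \emph{Plongements diff\'erentiables de vari\'et\'es dans vari\'et\'es}, Comment. Math. Helv. \textbf{36} (1961), 47--82.

\bibitem{Lo} E.~Looijenga, \emph{A note on polynomial isolated singularities}, Indag. Math. \textbf{33} (1971), 418--421.

\bibitem{Ma} Y.~Matsumoto, \emph{On $4$-manifolds fibered by tori}, Proc. Japan Acad. Ser. A \textbf{58} (1982), 298--301.

\bibitem{Mi2} J.~Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. \textbf{72} (1966), 358--426.

\bibitem{Mi} J.~Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton Univ. Press, 1968.

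\bibitem{Sm} S.~Smale, \emph{On the structure of manifolds}, Amer. J. Math. \textbf{84} (1962), 387--399.

\bibitem{Wh} J.~H.~C.~Whitehead, \emph{An expression of Hopf's invariant as an integral}, Proc. Nat. Acad. Sci. U.S.A. \textbf{33} (1947), 117--123.

\end{thebibliography}

\end{document}
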